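\documentclass{elsarticle}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Var}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Pf}{\mathcal{P}_f}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\subs}{\varsigma}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\trans}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ntrans}[1]{\overset{#1}{\nrightarrow}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

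\begin{document}

\begin{frontmatter}

\title{Bisimilarity of Open Terms in Abstract GSOS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonchi, van Bussel, Lee and Rot proved that, in stream GSOS, two open terms agree under all instantiations precisely when they are bisimilar in a certain Mealy machine. We determine how far this theorem extends to abstract GSOS over an accessible set functor. With ordinary relations as bisimulations, it holds exactly for the functors with most general unifiers, which excludes non-determinism. We therefore let bisimulations consist of finite \emph{disjunctions} of equations. The resulting technique is always sound, and it is complete exactly for the functors with finite witnesses of non-unifiability. This class contains all finitary functors, image-finite transition systems and discrete probabilistic systems. Infinite disjunctions cover exactly the functors whose behaviours are determined at finite depth, and beyond these no Mealy machine computes the semantics of open terms. We also characterise equivalence of all closed instances, with no assumption on the operators of the language, and prove compatibility of up-to substitutions and up-to context.
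\end{abstract}

\begin{keyword}
bisimilarity \sep open terms \sep GSOS \sep coalgebra \sep operational semantics
\end{keyword}

\end{frontmatter}

\section{Introduction}

A specification in structural operational semantics turns the closed terms of a language into a transition system, and so equips them with a notion of bisimilarity. The laws of the language, however, are equations between \emph{open terms}. Such a law is usually read as follows:
\begin{equation}\label{eq:intro}
t=s \text{ holds iff } t \text{ and } s \text{ behave alike under every instantiation of their variables.}
\end{equation}
Here variables range either over all behaviours or over the closed terms of the language. One would like to establish~\eqref{eq:intro} by coinduction on the open terms themselves. For labelled transition systems, several such techniques are known~\cite{deSimone85,Rensink00,BBB07,ACI10}. They are sound but, in general, incomplete.

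Bonchi, van Bussel, Lee and Rot~\cite{BBLR19} obtained a complete technique for \emph{streams}. They turn a stream GSOS specification into a Mealy machine whose states are open terms and whose inputs describe one step of each variable. Bisimilarity on this machine is equivalence under all instantiations by streams. If the language has prefix operators and a closed term, it is also equivalence under all closed substitutions. They name non-determinism as the apparent obstacle to completeness elsewhere, and leave open a theory for arbitrary functors.

\begin{figure}
\begin{gather*}
\frac{}{\op c_i\trans{i}\op{nil}}\qquad
\frac{}{\op q\trans{1}\op c_i}\qquad
\frac{}{\op p(x)\trans{1}\op c_i}\qquad
\frac{x\trans{1}x'}{\op p(x)\trans{1}\op h(x')}\\[1ex]
\frac{x\trans{i}x'\quad x\ntrans{j}\ \ (j<i)}{\op h(x)\trans{i}\op{nil}}\qquad
\frac{x\ntrans{j}\ \ (j<m)}{\op h(x)\trans{m}\op{nil}}
\end{gather*}
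\caption{A GSOS specification with actions $1,\dots,m$, where $m\ge2$. There are rules for every action $i$, and $\op{nil}$ has no transitions.}\label{fig:rules}
\end{figure}

\medskip

In this paper we develop that theory, for abstract GSOS specifications~\cite{TP97} over an accessible functor $F$ on sets. The difficulty is visible in Figure~\ref{fig:rules}. The equation $\op p(x)=\op q$ holds, because each instance of $\op h(x')$ behaves like one of the $\op c_i$. But which $\op c_i$ this is depends on the instance, so no single transition of $\op q$ matches $\op p(x)\trans1\op h(x')$. What does hold is the \emph{clause}
\[
\op h(x')=\op c_1\ \vee\ \dots\ \vee\ \op h(x')=\op c_m .
\]
Our proposal is to take sets of clauses, rather than sets of equations, as bisimulations.

The first step is to make the specification monadic, for an arbitrary functor (Section~\ref{sec:monadic}). The second is to isolate three properties of $F$, which concern the ways of identifying two elements of $FX$ (Section~\ref{sec:unifiers}). We then define the machine of open terms and its bisimulations (Section~\ref{sec:mealy}). Our main result, Theorem~\ref{th:main}, is summarised below. Soundness and completeness refer to all specifications over $F$, with variables ranging over all behaviours. For the necessity of the conditions, $F$ is assumed to have infinitely many behaviours.
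\begin{center}
\begin{tabular}{lll}
\hline
clauses & sound & complete\\
\hline
single equations & always & iff $F$ is unitary\\
finite & always & iff $F$ has finite witnesses\\
arbitrary & iff $F$ is $\omega$-separated & always\\
\hline
\end{tabular}
\end{center}
The theorem of~\cite{BBLR19} is an instance of the first row. The second row covers GSOS for labelled transition systems, including negative premises, as well as weighted and probabilistic systems. For such systems we also obtain a complete technique for closed instances, in any language (Theorem~\ref{th:closed}). Up-to techniques are treated in Section~\ref{sec:upto}.

Section~\ref{sec:limits} shows that the results cannot be improved in three respects. Each condition in the table is necessary. For transition systems, no finite bound on the size of clauses suffices. Finally, if $F$ is not $\omega$-separated, as with countably branching processes, then no Mealy machine at all computes the semantics of open terms from one-step inputs.

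\section{Preliminaries}\label{sec:prelim}

Throughout, $F\colon\Set\to\Set$ is an accessible functor other than the constantly empty one. Accessibility lets us fix an infinite set $\Var$ of \emph{variables} such that, for non-empty $X$, every element of $FX$ has the form $Fk(u)$ with $k\colon\Var\to X$ and $u\in F\Var$. The functor has a final coalgebra $(Z,\zeta)$~\cite{Barr93}. The set $Z$ of \emph{behaviours} is non-empty and $\zeta$ is bijective. Streams correspond to $FX=A\times X$, and image-finite transition systems to $FX=(\Pf X)^A$, where $\Pf$ is the finite powerset functor.

We fix injections $\iota_y\colon\Var\to\Var$, for $y\in\Var$, whose images partition $\Var$.

\begin{lemma}\label{lm:factor}
If $X\neq\emptyset$, every $g\colon\Var\to FX$ factors as $F\theta\circ\subs$, with $\subs\colon\Var\to F\Var$ and $\theta\colon\Var\to X$.
\end{lemma}
\begin{proof}
Write $g(y)=Fk_y(u_y)$. Put $\subs(y)=F\iota_y(u_y)$, and define $\theta$ by $\theta\circ\iota_y=k_y$.
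\end{proof}

For a map $k\colon X\to Y$ and an equivalence $E$ on $Y$, let $k^*E$ be the inverse image of $E$ on $X$. For an equivalence $E$ on a non-empty set $X$, with quotient map $q$, let $\bar FE=\ker(Fq)$. The operation $\bar F$ is monotone. Injections with non-empty domain split, so $F$ preserves them. Hence, for maps $h,k$ with non-empty domain,
\begin{equation}\label{eq:lift}
\bar F(\ker h)=\ker(Fh),\qquad \bar F(k^*E)=(Fk)^*(\bar FE).
\end{equation}

The usual \emph{approximants} of behavioural equivalence on $Z$ are
\[
{\equiv_0}=Z\times Z,\qquad {\equiv_{\alpha+1}}=\zeta^*(\bar F{\equiv_\alpha}),\qquad {\equiv_\beta}=\textstyle\bigcap_{\alpha<\beta}{\equiv_\alpha}\quad(\beta\text{ a limit}).
\]
They form a decreasing chain. If an equivalence $E$ on $Z$ satisfies $E\subseteq\zeta^*(\bar FE)$, then its quotient map is a coalgebra morphism, which is injective by finality. So $E$ is equality. In particular, $\equiv_\alpha$ is equality for large $\alpha$.

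\subsection{System Specifications}

A \emph{signature} is an accessible functor $\Sigma$. Ordinary signatures give polynomial functors. We write $(T,\eta,\mu)$ for the free monad on $\Sigma$, so $TX$ is the set of terms over $X$. We identify $\Sigma$-algebras with algebras for this monad, and write $\sigma^\sharp\colon TX\to X$ for evaluation in an algebra $\sigma\colon\Sigma X\to X$. A \emph{congruence} is the kernel of a homomorphism.

An \emph{abstract GSOS specification} is a natural transformation $\lambda\colon\Sigma(\Id\times F)\Rightarrow FT$. It is \emph{monadic} if it does not use the first component, in which case we regard it as $\lambda\colon\Sigma F\Rightarrow FT$. We use the following standard facts~\cite{TP97,Bartels04,Klin11}.
\begin{itemize}
\item Each specification induces a unique algebra $\sigma\colon\Sigma Z\to Z$ such that
\begin{equation}\label{eq:induced}
\zeta\circ\sigma=F\sigma^\sharp\circ\lambda_Z\circ\Sigma\langle\id,\zeta\rangle .
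\end{equation}
The behaviour of a closed term is its value in this algebra.
\item A monadic specification extends to a distributive law $\rho\colon TF\Rightarrow FT$. This law lifts $F$ to algebras, sending $a\colon TX\to X$ to $Fa\circ\rho_X\colon TFX\to FX$. For the lifted structures, $\zeta\colon Z\to FZ$ and $\rho_X\colon TFX\to FTX$ are homomorphisms, and $\rho_X\circ\eta_{FX}=F\eta_X$.
\item Finite GSOS languages~\cite{BIM95} over a finite action set $A$ are abstract GSOS specifications for $(\Pf-)^A$.
\end{itemize}

A \emph{valuation} is a map $\psi\colon\Var\to Z$. It extends to a homomorphism $\sem{-}_\psi\colon T\Var\to Z$. Put
\[
E_\psi=\ker\sem{-}_\psi,\qquad E_\psi^\alpha=\sem{-}_\psi^*({\equiv_\alpha}).
\]
Open terms $t,s$ are \emph{equivalent}, written $t\approx s$, if $(t,s)\in E_\psi$ for every valuation $\psi$.

\begin{lemma}\label{lm:nonexp}
For a monadic specification and $n<\omega$, if $\psi(x)\equiv_n\phi(x)$ for all $x$, then $E^n_\psi=E^n_\phi$.
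\end{lemma}
\begin{proof}
By induction, $\equiv_n$ is the kernel of a homomorphism $h_n$: take $h_0\colon Z\to1$ and $h_{n+1}=Fh_n\circ\zeta$. The homomorphisms $h_n\circ\sem{-}_\psi$ and $h_n\circ\sem{-}_\phi$ agree on variables, so they are equal.
\end{proof}

\section{Making arbitrary abstract GSOS specifications monadic}\label{sec:monadic}

For streams, a specification is made monadic by adding prefix operators, which rebuild an argument from its output and its derivative~\cite{BBLR19}; compare the buffers of~\cite{HK11}. In general, the role of prefixing is played by $F$ itself.

Given $\lambda\colon\Sigma(\Id\times F)\Rightarrow FT$, let $\tilde\Sigma=\Sigma+F$, with free monad $\tilde T$. Let $\op{pre}\colon F\Rightarrow\tilde T$ and $\op{flat}\colon T\tilde T\Rightarrow\tilde T$ be the canonical maps. Define $\tilde\lambda\colon\tilde\Sigma F\Rightarrow F\tilde T$ to be $F\op{pre}_X$ on the summand $FFX$, and on the summand $\Sigma FX$ to be
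\[
\Sigma FX\trans{\Sigma\langle\op{pre},F\eta\rangle}\Sigma(\tilde TX\times F\tilde TX)\trans{\lambda_{\tilde TX}}FT\tilde TX\trans{F\op{flat}}F\tilde TX .
\]
For transition systems, the new operators form guarded sums $\sum_j a_j.t_j$.

\begin{theorem}\label{th:monadic}
If $\lambda$ induces the algebra $\sigma$, then the monadic specification $\tilde\lambda$ induces $[\sigma,\zeta^{-1}]$. In particular, every $\Sigma$-term has the same value in both, under every valuation.
\end{theorem}

The proof is in~\ref{app:monadic}. A general translation of this kind was conjectured in~\cite{BPR17}; see the discussion in~\cite[Section~3]{BBLR19}. From now on specifications are monadic. All positive results apply to an arbitrary $\lambda$ by working in $\tilde\lambda$.

\section{Unifiers and Witnesses}\label{sec:unifiers}

To match two transitions $u,v\in FX$, one has to identify some of their successors. For streams there is at most one minimal way of doing so. In general there may be many.

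\begin{definition}
Let $X\ne\emptyset$ and $u,v\in FX$. An equivalence $E$ on $X$ \emph{unifies} $u$ and $v$ if $(u,v)\in\bar FE$. A set $D\subseteq X\times X$ is a \emph{witness} for $u,v$ if every unifier meets $D$. We say that $F$
\begin{enumerate}
\item is \emph{unitary} if any $u,v$ that have a unifier have a least one;
\item \emph{has finite witnesses} if every equivalence that does not unify $u,v$ is disjoint from some finite witness for $u,v$;
\item is \emph{$\omega$-separated} if $\equiv_\omega$ is equality.
\end{enumerate}
\end{definition}

The name ``unitary'' is borrowed from unification theory. Note that $\emptyset$ is a witness exactly when there is no unifier. Below, $\Dist X$ is the set of countably supported probability distributions on $X$.

\begin{proposition}\label{prop:classes}\leavevmode
\begin{enumerate}
\item $F$ is unitary iff, for all $u,v$, every non-unifier is disjoint from a witness with at most one element.
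\item Unitary functors have finite witnesses, and functors with finite witnesses are $\omega$-separated.
\item Polynomial functors are unitary. Finitary functors and $\Dist$ have finite witnesses. Having finite witnesses is preserved by products, coproducts and composition.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Pairs without unifiers have the empty witness, so suppose $u,v$ have a unifier. Let $G$ be the intersection of all unifiers. If $G$ is a unifier and $E$ is not, any pair in $G\setminus E$ forms a witness. If $G$ is not a unifier, it violates the stated condition: the empty set is not a witness, and a one-element witness lies in $G$.

(2) The first claim follows from (1). For the second, let $z\equiv_\omega z'$. Every $\equiv_n$ with $n<\omega$ unifies $\zeta(z)$ and $\zeta(z')$. A finite set disjoint from $\equiv_\omega$ is disjoint from some $\equiv_n$, so it is not a witness. Hence $\equiv_\omega$ is a unifier too. Thus ${\equiv_\omega}\subseteq\zeta^*(\bar F{\equiv_\omega})$, and $\equiv_\omega$ is equality.

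(3) For a polynomial functor, $f(\vec x)$ and $g(\vec y)$ have no unifier if $f\ne g$. Otherwise the pairs $(x_j,y_j)$ generate the least one.

For the other claims, let $E$ be a non-unifier of $u,v$. If $F$ is finitary, $u$ and $v$ come from $FX_0$ for a finite non-empty $X_0\subseteq X$. An equivalence that misses $D=(X_0\times X_0)\setminus E$ is contained in $E$ on $X_0$, so by~\eqref{eq:lift} it is not a unifier. Thus $D$ is a witness.

For $\Dist$, some class $K$ of $E$ has $u(K)>v(K)$. Choose finite sets $K_0\subseteq K$ and $L_0\subseteq X\setminus K$ with $u(K_0)+v(L_0)>1$. Suppose a unifier misses $K_0\times L_0$, and let $K'$ be the union of its classes that meet $K_0$. Then $u(K_0)\le u(K')=v(K')\le1-v(L_0)$, a contradiction. So $K_0\times L_0$ is a witness.

For a product, take a witness for a component that $E$ fails to unify. For a coproduct, use the common summand of $u$ and $v$, or $\emptyset$ if there is none. For a composite $FH$, the case $HX=\emptyset$ is trivial, and otherwise $\overline{FH}E=\bar F(\bar HE)$. Take a finite $F$-witness disjoint from $\bar HE$. For each of its pairs take a finite $H$-witness disjoint from $E$. Their union is a witness for $u,v$.
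\end{proof}

\begin{example}
The functors $(\Pf-)^A$ and $(\Pf\Dist-)^A$, of image-finite transition systems and of Segala systems, have finite witnesses. So do the functors of finitely branching weighted systems. The functor $\Pf$ is not unitary: $\{x,y,z\}$ and $\{y,z\}$ are unified by identifying $x$ with $y$, and also by identifying $x$ with $z$.

Let $FX=2\times(X^{\omega_1}/{\sim})$, where $\sim$ is agreement outside a countable set. Unifiers are closed under countable intersections, so $F$ is $\omega$-separated. It does not have finite witnesses. Indeed, take two injective sequences with disjoint ranges and the same first component. Equality does not unify them, yet every finite set of pairs of distinct elements is missed by some unifier.

The countable powerset functor is not $\omega$-separated, as shown by the processes $\sum_na^n$ and $\sum_na^n+a^\omega$.
\end{example}

\section{Mealy Machines over Open Terms}\label{sec:mealy}

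An \emph{input} is a map $\subs\colon\Var\to F\Var$. It gives one step of each variable, with variables as successors. The transition of an open term on input $\subs$ is given by
\[
\delta_\subs\ =\ \bigl(T\Var\trans{T\subs}TF\Var\trans{\rho_\Var}FT\Var\bigr).
\]
This is the homomorphism with $\delta_\subs\circ\eta=F\eta\circ\subs$. For $FX=A\times X$, the inputs of the form $x\mapsto(a_x,x)$ give the Mealy machine of~\cite{BBLR19}. Every other input is one of these followed by a renaming of the successors.

For an equivalence $E$ on $T\Var$, let
\[
b_\subs(E)=\delta_\subs^*(\bar FE).
\]
This equivalence relates $t$ and $s$ when their transitions on $\subs$ match modulo $E$. It is monotone in $E$.

\begin{definition}
A \emph{clause} is a non-empty set $C\subseteq T\Var\times T\Var$, written as a disjunction of equations. Its \emph{width} is its cardinality. An equivalence \emph{satisfies} $C$ if it meets $C$. It is a \emph{model} of a set $\RR$ of clauses if it satisfies all of them. A clause is \emph{valid} if every $E_\psi$ satisfies it.

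A set $\RR$ of clauses is an \emph{open bisimulation} if, for every input $\subs$ and every model $E$ of $\RR$, also $b_\subs(E)$ is a model of $\RR$. We write $t\sim_\infty s$ if the clause $t=s$ belongs to an open bisimulation. We write $t\sim_\fin s$ if that bisimulation can be chosen with finite clauses only, and $t\sim_1s$ if it can be chosen with clauses of width one.
\end{definition}

A set of clauses of width one is just a relation $R$. Its least model is its equivalence closure $R^e$, so the condition becomes $R\subseteq b_\subs(R^e)$ for all $\subs$. Thus $\sim_1$ is ordinary bisimilarity on the machine of open terms.

\begin{example}\label{ex:running}
For the specification in Figure~\ref{fig:rules}, the clauses
\[
\op p(x)=\op q,\qquad \op h(x)=\op c_1\vee\dots\vee\op h(x)=\op c_m\qquad(x\in\Var)
\]
form an open bisimulation. Let $E$ be a model and $\subs$ an input. The transitions of $\op p(x)$ that $\op q$ lacks lead to terms $\op h(x')$, and $E$ relates each of these to some $\op c_i$. Moreover, $\delta_\subs(\op h(x))=\delta_\subs(\op c_i)$ for some $i$.
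\end{example}

\begin{example}
A disjunction may have to be carried along indefinitely. Let $FX=2\times X\times\Pf X$, describing bit streams that can spawn side processes. Let $\op{nil}\to(0,\op{nil},\emptyset)$. Given $x\to(a,x',S)$, the other operators behave as follows.
\[
\begin{array}{c|ccc}
&\op{first}(x)&\op{even}(x)&\op{odd}(x)\\ \hline
a=0&(0,\op{first}(x'),\emptyset)&(0,\op{odd}(x'),\emptyset)&(0,\op{even}(x'),\emptyset)\\
a=1&(1,\op{nil},\emptyset)&(1,\op{nil},\emptyset)&(0,\op{nil},\emptyset)
\end{array}
\]
\[
\op p(x)\to(0,\op{nil},\{\op{even}(x'),\op{odd}(x')\}),\qquad
\op q(x)\to(0,\op{nil},\{\op{first}(x'),\op{nil}\}).
\]
For each variable $x$, take the equation $\op p(x)=\op q(x)$ and the four binary clauses expressing
\[
\bigl(\op{even}(x)=\op{first}(x)\wedge\op{odd}(x)=\op{nil}\bigr)\ \vee\ \bigl(\op{even}(x)=\op{nil}\wedge\op{odd}(x)=\op{first}(x)\bigr).
\]
These form an open bisimulation. The formula for $x'$ matches the transitions of $\op p(x)$ and $\op q(x)$. If $a=1$, the first disjunct for $x$ holds in $b_\subs(E)$ outright. If $a=0$, each disjunct for $x$ follows from the other disjunct for $x'$. The correct matching of the side processes depends on the parity of the position of the first $1$ in $x'$. No bounded lookahead can determine it.
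\end{example}

\subsection{Abstract and Open Semantics}

We can now state the main result.

\begin{theorem}\label{th:main}
For every monadic specification over $F$,
\[
{\sim_1}\ \subseteq\ {\sim_\fin}\ \subseteq\ {\approx}\ \subseteq\ {\sim_\infty}.
\]
Moreover:
\begin{enumerate}
\item if $F$ is unitary, then ${\sim_1}={\approx}$;
\item if $F$ has finite witnesses, then ${\sim_\fin}={\approx}$;
\item if $F$ is $\omega$-separated, then ${\sim_\infty}={\approx}$.
\end{enumerate}
Conversely, suppose that $Z$ is infinite. If one of these three equalities holds for all monadic specifications over $F$, then $F$ has the corresponding property.
\end{theorem}

We prove the positive part here and the converse in Section~\ref{sec:limits}. An input $\subs$ can be prefixed to a valuation $\psi$, giving the valuation
\[
\subs\cdot\psi=\zeta^{-1}\circ F\psi\circ\subs .
\]

\begin{lemma}\label{lm:step}
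Every valuation has the form $\subs\cdot\psi$. For all $\subs$, $\psi$ and $\alpha$,
\[
E_{\subs\cdot\psi}=b_\subs(E_\psi),\qquad E^{\alpha+1}_{\subs\cdot\psi}=b_\subs(E^\alpha_\psi).
\]
\end{lemma}
\begin{proof}
For the first claim, apply Lemma~\ref{lm:factor} to the valuation followed by $\zeta$. For the second, we have
\[
\zeta\circ\sem{-}_{\subs\cdot\psi}=F\sem{-}_\psi\circ\delta_\subs ,
\]
since both sides are homomorphisms $T\Var\to FZ$ that send a variable $x$ to $F\psi(\subs(x))$. Now take inverse images of equality and of $\bar F{\equiv_\alpha}$, using~\eqref{eq:lift}.
\end{proof}

\begin{lemma}\label{lm:sound}
The set $\GG$ of clauses satisfied by all $E^n_\psi$, for $n<\omega$ and $\psi$ a valuation, is the greatest open bisimulation. If an open bisimulation has only finite clauses, they are all valid.
\end{lemma}
\begin{proof}
Let $\RR$ be an open bisimulation. Each $E^0_\psi$ is the total relation, hence a model. By Lemma~\ref{lm:step}, if $E^\alpha_\psi$ is a model for all $\psi$, then so is $E^{\alpha+1}_\psi$ for all $\psi$. This gives $\RR\subseteq\GG$. If every member of a decreasing chain meets a finite set, so does the intersection. Hence, when the clauses are finite, the induction passes through limit ordinals and reaches $E_\psi$.

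Now let $E$ be a model of $\GG$. It contains some $E^n_\psi$, since otherwise its complement would be a clause of $\GG$ that it does not satisfy. So $b_\subs(E)$ contains $E^{n+1}_{\subs\cdot\psi}$ and is a model of $\GG$.
\end{proof}

\begin{lemma}\label{lm:witness}
Suppose $F$ has finite witnesses, $C$ is a finite clause, and $b_\subs(E)$ does not satisfy $C$. There is a finite set $D$, disjoint from $E$, that meets every equivalence $E'$ for which $b_\subs(E')$ satisfies $C$. If $F$ is unitary and $C$ has width one, then $D$ can be chosen with at most one element.
\end{lemma}
\begin{proof}
For each $(t,s)\in C$, the equivalence $E$ does not unify $\delta_\subs(t)$ and $\delta_\subs(s)$. Choose a finite witness for them disjoint from $E$, and let $D$ be the union of these witnesses. In the unitary case use Proposition~\ref{prop:classes}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, positive part]
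By Lemma~\ref{lm:sound}, ${\sim_\fin}\subseteq{\approx}$, and $t\sim_\infty s$ iff $(t,s)\in E^\omega_\psi$ for all $\psi$. This gives the inclusions and item~(3).

For (2), we show that the set $\RR$ of all valid finite clauses is an open bisimulation. Suppose $E$ is a model of $\RR$ but $b_\subs(E)$ fails some $C\in\RR$. Take $D$ as in Lemma~\ref{lm:witness}. For each $\psi$, the equivalence $b_\subs(E_\psi)=E_{\subs\cdot\psi}$ satisfies $C$, so $E_\psi$ meets $D$. Thus $D$ is a valid finite clause. But $D$ is disjoint from the model $E$, a contradiction. For (1), the same argument applies to the valid clauses of width one.
\end{proof}

For transition systems the technique has a concrete form. Fix an input. A \emph{challenge} to an equation $t=s$ is a transition $t\trans at'$ or a transition $s\trans as'$. The \emph{answers} to $t\trans at'$ are the equations $t'=s''$ with $s\trans as''$. The answers to $s\trans as'$ are the equations $t''=s'$ with $t\trans at''$.

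\begin{corollary}\label{cor:lts}
Let $F=(\Pf-)^A$. Then $t\approx s$ iff the clause $t=s$ belongs to a set $\RR$ of finite clauses with the following property. For every $C\in\RR$, every input, and every choice of one challenge to each equation of $C$, the set of all answers to these challenges includes a clause of $\RR$.
\end{corollary}
\begin{proof}
Let $E$ be a model of such an $\RR$. If $b_\subs(E)$ fails $C\in\RR$, every equation of $C$ has a challenge with no answer in $E$. Then $E$ misses a clause of $\RR$, which is impossible. So $\RR$ is an open bisimulation, and Lemma~\ref{lm:sound} applies.

Conversely, the valid finite clauses have the property. The set of answers is finite. It meets each $E_\psi$, because some equation of $C$ lies in $E_{\subs\cdot\psi}=b_\subs(E_\psi)$.
\end{proof}

\subsection{Closed Semantics}

Let $Y\subseteq Z$ be non-empty, and write $t\approx_Ys$ if $(t,s)\in E_\phi$ for all $\phi\colon\Var\to Y$. The case of interest is that of the behaviours of closed terms of the original language, before the extension of Section~\ref{sec:monadic}. Then $\approx_Y$ is equivalence under all closed substitutions. In~\cite[Theorem~5.10]{BBLR19}, this relation is characterised for stream languages with prefix operators. We need no assumption on the operators. Instead, we record the inputs read so far, much as Rensink's hypothesis preserving bisimulations record hypotheses~\cite{Rensink00}.

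For a word $w=\subs_1\dots\subs_n$ of inputs, let $w\cdot\psi=\subs_1\cdot(\cdots(\subs_n\cdot\psi))$ and $b_w=b_{\subs_1}\circ\dots\circ b_{\subs_n}$. Writing $\top$ for the total relation, Lemma~\ref{lm:step} gives
\begin{equation}\label{eq:word}
b_w(\top)=E^n_{w\cdot\psi}\quad\text{for every }\psi .
\end{equation}
Call $w$ \emph{feasible} if there are $\psi$ and $\phi\colon\Var\to Y$ with $(w\cdot\psi)(x)\equiv_n\phi(x)$ for all $x$. This depends only on the depth-$n$ behaviours that occur in $Y$. The empty word $\varepsilon$ is feasible, and so are prefixes of feasible words.

\begin{definition}
A \emph{$Y$-bisimulation} is a family $(\RR_w)$ of sets of finite clauses, indexed by the feasible words, with the following property. Whenever $w\subs$ is feasible and $E$ is a model of $\RR_{w\subs}$, the equivalence $b_\subs(E)$ is a model of $\RR_w$.
\end{definition}

\begin{theorem}\label{th:closed}
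If the clause $t=s$ belongs to $\RR_\varepsilon$ for some $Y$-bisimulation, then $t\approx_Ys$. The converse holds if $F$ has finite witnesses. If $F$ is unitary, clauses of width one suffice.
\end{theorem}
\begin{proof}
We show by induction on $\alpha$ that $E^\alpha_\psi$ is a model of $\RR_w$ whenever $w\cdot\psi$ takes its values in $Y$. The zero and limit cases are as in Lemma~\ref{lm:sound}. For a successor, write $\psi=\subs\cdot\psi'$. Then $w\subs\cdot\psi'=w\cdot\psi$, so $w\subs$ is feasible and $E^\alpha_{\psi'}$ is a model of $\RR_{w\subs}$. Hence $E^{\alpha+1}_\psi=b_\subs(E^\alpha_{\psi'})$ is a model of $\RR_w$. Taking $w=\varepsilon$ and $\alpha$ large proves the first claim.

For the converse, let $\RR_w$ consist of the finite clauses satisfied by $b_{w'}(\top)$ for all $w'$ such that $ww'$ is feasible. If $w'$ is feasible of length $n$, then~\eqref{eq:word} and Lemma~\ref{lm:nonexp} give $b_{w'}(\top)=E^n_\phi$ for some $\phi\colon\Var\to Y$. So $t\approx_Ys$ implies that $t=s$ is in $\RR_\varepsilon$.

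Suppose $w\subs$ is feasible, $E$ is a model of $\RR_{w\subs}$, and $b_\subs(E)$ fails $C\in\RR_w$. Take $D$ as in Lemma~\ref{lm:witness}. Whenever $w\subs w'$ is feasible, $b_\subs(b_{w'}(\top))$ satisfies $C$, so $b_{w'}(\top)$ meets $D$. The case $w'=\varepsilon$ shows that $D\neq\emptyset$. Hence $D\in\RR_{w\subs}$, although $E$ misses $D$, a contradiction. In the unitary case, restrict each $\RR_w$ to clauses of width one.
\end{proof}

The indices are unnecessary in sufficiently expressive languages. If $F$ is $\omega$-separated and $Y$ meets every class of every $\equiv_n$ with $n<\omega$, then ${\approx_Y}={\approx}$ by Lemma~\ref{lm:nonexp}. This covers the stream languages with prefix operators and a closed term. It also covers GSOS languages over a finite action set that contain inaction, action prefixing and choice. These three operators can always be added disjointly. Hence Corollary~\ref{cor:lts} characterises the equations valid in all disjoint extensions of a GSOS language that have the same actions. Theorem~\ref{th:closed} characterises those valid in the language itself. These are the two notions of validity considered in~\cite{ACI10}.

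\section{Bisimulation up-to substitutions}\label{sec:upto}

The bisimulations in our examples repeat the same clauses for every variable. Up-to techniques remove such redundancy. We work in the lattice of sets of clauses, with the following monotone maps:
\begin{itemize}
\item $\bb(\RR)$ consists of the clauses satisfied by $b_\subs(E)$ for all inputs $\subs$ and all models $E$ of $\RR$;
\item $\bs(\RR)$ consists of the clauses $\theta^\dagger(C)$, for $C\in\RR$ and $\theta\colon\Var\to T\Var$, where $\theta^\dagger\colon T\Var\to T\Var$ applies the substitution $\theta$;
\item $\bc(\RR)$ consists of the clauses satisfied by every congruence that is a model of $\RR$.
\end{itemize}
The post-fixed points of $\bb$ are the open bisimulations, so its greatest fixed point is $\GG$. The maps $\bs$ and $\bc$ are \emph{up-to substitutions} and \emph{up-to context}. A monotone map $\mathbf f$ is \emph{compatible} if $\mathbf f\bb(\RR)\subseteq\bb\mathbf f(\RR)$ for all $\RR$. Compatible maps compose, and for compatible $\mathbf f$ the inclusion $\RR\subseteq\bb\mathbf f(\RR)$ implies $\RR\subseteq\GG$~\cite{PS11}. The next result extends~\cite[Theorem~6.2]{BBLR19}.

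\begin{theorem}
The maps $\bs$ and $\bc$ are compatible.
\end{theorem}
\begin{proof}
Let $C\in\bb(\RR)$, let $\theta$ be a substitution, $\subs$ an input, and $E$ a model of $\bs(\RR)$. By Lemma~\ref{lm:factor}, $\delta_\subs\circ\theta=F\tau\circ\subs'$ for an input $\subs'$ and a substitution $\tau$. The homomorphisms $\delta_\subs\circ\theta^\dagger$ and $F\tau^\dagger\circ\delta_{\subs'}$ agree on variables, so they are equal. By~\eqref{eq:lift},
\[
(\theta^\dagger)^*\,b_\subs(E)=b_{\subs'}\bigl((\tau^\dagger)^*E\bigr).
\]
Since $(\tau^\dagger)^*E$ is a model of $\RR$, the right-hand side satisfies $C$. Hence $b_\subs(E)$ satisfies $\theta^\dagger(C)$.

Now let $C\in\bc\bb(\RR)$ and let $E$ be a model of $\bc(\RR)$. Then $E$ contains a congruence $\ker h$ that is a model of $\RR$; otherwise the complement of $E$ would belong to $\bc(\RR)$. The equivalence $b_\subs(\ker h)=\ker(Fh\circ\delta_\subs)$ is a congruence and a model of $\bb(\RR)$. So it satisfies $C$, and therefore so does the larger $b_\subs(E)$.
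\end{proof}

The map $\RR\mapsto\RR\cup\GG$ is compatible too, and $\GG$ contains all valid clauses. If $F$ is $\omega$-separated, every finite clause in $\GG$ is valid. For such functors, one may therefore freely use substitution, congruence and previously established clauses when checking an open bisimulation. Up to substitutions, Example~\ref{ex:running} needs just two clauses.

\section{The limits of the construction}\label{sec:limits}

We first complete the proof of the main theorem. The idea is to define operators that choose among the unifiers of a pair $u,v$, depending on an input that has not yet been read.

\begin{proof}[Proof of Theorem~\ref{th:main}, converse part]
All specifications below contain a constant for each $z\in Z$. Its transition is $\zeta(z)$, with the successors read as constants. By finality, this constant denotes $z$.

If $F$ is not $\omega$-separated, take $z\ne z'$ with $z\equiv_\omega z'$. Then $z\sim_\infty z'$ by Lemma~\ref{lm:sound}, but $z\not\approx z'$. This settles (3).

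We treat (1) and (2) together. Call a set \emph{small} if it has at most one element, in case (1), and if it is finite, in case (2). Suppose $F$ lacks the property in question. By Proposition~\ref{prop:classes}(1), or by definition, there are $u,v\in FX$ and a non-unifier $G$ such that every small set of pairs outside $G$ is missed by some unifier. We may assume $X=\Var$. Indeed, by Lemma~\ref{lm:factor} both $u$ and $v$ lie in the image of $Fk$ for one map $k\colon\Var\to X$, and by~\eqref{eq:lift} we can pull $G$ and the unifiers back along $k$.

List the small sets of pairs outside $G$ as $(D_i)_{i\in\Var}$, allowing repetitions. For each $i$, take the quotient by a unifier that misses $D_i$. Compose it with a map into $Z$ that is injective on the finitely many classes occurring in $D_i$; this is possible as $Z$ is infinite. We obtain maps $h_i\colon\Var\to Z$ with
\[
Fh_i(u)=Fh_i(v),\qquad D_i\cap\ker h_i=\emptyset .
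\]

\smallskip\noindent\emph{Claim.} There are a monadic specification, terms $t\approx s$, a map $\gamma\colon\Var\to T\Var$ and valuations $(\psi_i)_{i\in\Var}$ such that
\begin{itemize}
\item[(a)] $\gamma^*E_{\psi_i}=\ker h_i$ for all $i$;
\item[(b)] if $(t,s)\in b_\subs(E)$ for all inputs $\subs$, then $\gamma^*E$ unifies $u$ and $v$.
\end{itemize}

Assume the claim. We construct an equivalence $E$ that satisfies all valid small clauses and has $\gamma^*E\subseteq G$. In case (1), take $E=\bigcap_iE_{\psi_i}$. In case (2), the sets $\{i\mid e\in D_i\}$, for $e\notin G$, have the finite intersection property. Choose an ultrafilter $\mathcal U$ containing them, and put
\[
E=\bigl\{e\in T\Var\times T\Var\ \big|\ \{i\mid e\in E_{\psi_i}\}\in\mathcal U\bigr\}.
\]
This is an equivalence. It satisfies each valid finite clause, because an ultrafilter contains a member of every finite cover. In both cases (a) gives $\gamma^*E\subseteq G$.

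By Lemma~\ref{lm:sound}, $E$ is a model of every open bisimulation with small clauses. If one of these contained $t=s$, then (b) would make $\gamma^*E$, and hence $G$, a unifier. So the equivalent terms $t,s$ are not related by $\sim_1$, respectively $\sim_\fin$.

It remains to prove the claim. Write $!$ for maps into $1$, and let $\pi=F{!}\circ\zeta\colon Z\to F1$. This map is surjective, and has kernel $\equiv_1$.

\smallskip\noindent\emph{Case A: $F{!}\colon FF1\to F1$ is injective.} Since $\pi=F{!}\circ F\pi\circ\zeta$, the relations $\equiv_1$ and $\equiv_2$ coincide. So $\pi$ is injective. Fix a constant $c$, and write $\underline c$ for any map with constant value $c$. Add a unary operator $\op p$ with the rule $\op p(w)\mapsto F\underline c(w)$, for $w\in FX$. Then $\pi(\op p(z))=\pi(z)$ for all $z\in Z$, so $\op p(y)\approx y$.

Take $t=\op p(y)$, $s=y$, $\gamma=\eta$ and $\psi_i=h_i$. Property (a) is immediate. For (b), use an input with $\subs(y)=u$ and one with $\subs(y)=v$. They show that $\bar FE$ relates $F\underline c(u)$ to $F\eta(u)$, and $F\underline c(v)$ to $F\eta(v)$. As $\underline c$ factors through $h_i$, we have $F\underline c(u)=F\underline c(v)$. So $\eta^*E$ unifies $u$ and $v$.

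\smallskip\noindent\emph{Case B: $F{!}\colon FF1\to F1$ is not injective.} A constant map $c\colon F1\to F1$ factors through $1$, so $Fc$ is not injective. In particular, $Fc(a_1)\ne a_1$ for some $a_1\in FF1$. Put $a_0=Fc(a_1)$, and write $a_1=Fk(w)$ with $w\in F\Var$ and $k\colon\Var\to F1$. Define an input by $\subs_0(y)=F\iota_y(w)$.

Since $\pi$ is surjective, we can choose a valuation $\psi$ so that $\pi\circ\psi\circ\iota_y$ is either $k$ or $c\circ k$, independently for each $y$. Thus the tuple
\[
r(\psi)=\bigl(F(\pi\circ\psi)(\subs_0(y))\bigr)_{y\in\Var}
\]
takes every value in $\{a_0,a_1\}^\Var$. Choose $\op{sel}\colon(FF1)^\Var\to\Var$ mapping this set onto $\Var$, and valuations $\psi_i$ with $\op{sel}(r(\psi_i))=i$.

Take the signature
\[
\Sigma X=Z+X^\Var+X^\Var+\Var\times(FX)^\Var .
\]
Its operators are the constants, $\op p$, $\op q$, and $\op g_x$ for $x\in\Var$. For $\vec w\in(FX)^\Var$ and $\vec W\in(FFX)^\Var$, the remaining rules are
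\begin{align*}
\op p(\vec w)&\mapsto F\bigl(x\mapsto\op g_x(\vec w)\bigr)(u),\\
\op q(\vec w)&\mapsto F\bigl(x\mapsto\op g_x(\vec w)\bigr)(v),\\
\op g_x(\vec W)&\mapsto\text{the transition of the constant }h_i(x),\text{ where }i=\op{sel}\bigl((FF{!}(W_y))_y\bigr).
\end{align*}
These are natural in $X$. By~\eqref{eq:induced}, the induced algebra satisfies $\op g_x(\vec w)=h_i(x)$ for $\vec w\in(FZ)^\Var$, where $i=\op{sel}((F\pi(w_y))_y)$ does not depend on $x$. Hence, for each $\vec z\in Z^\Var$, there is an $i$ with
\[
\zeta(\op p(\vec z))=Fh_i(u)=Fh_i(v)=\zeta(\op q(\vec z)).
\]
So $t=\op p((y)_{y\in\Var})$ and $s=\op q((y)_{y\in\Var})$ are equivalent. Let $\gamma(x)$ be the term $\op g_x((\subs_0(y))_y)$. Then $\sem{\gamma(x)}_{\psi_i}=h_i(x)$, which gives (a). Finally, $\delta_{\subs_0}(t)=F\gamma(u)$ and $\delta_{\subs_0}(s)=F\gamma(v)$, which gives (b) by~\eqref{eq:lift}.
\end{proof}

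The argument is unchanged if the prefix operators of Section~\ref{sec:monadic} are added. It does use signature functors that are not ordinary finite signatures. For transition systems, a finite GSOS language already shows more.

\begin{proposition}\label{prop:width}
For the specification in Figure~\ref{fig:rules}, with or without prefix operators, every open bisimulation containing $\op p(x)=\op q$ has a clause of width at least $m$.
\end{proposition}
\begin{proof}
Let $\psi_i$ send every variable to the behaviour of $\op c_i$. The \emph{profile} of a term $t$ is the function that sends $i\in\{1,\dots,m\}$ to the set of initial actions of $\sem t_{\psi_i}$. By induction on terms, every profile is either constant or $i\mapsto\{i\}$. Hence two profiles that agree at two points are equal.

Let $E$ relate terms with equal profiles. A valid clause of width less than $m$ has an equation that holds under two of the $\psi_i$, so $E$ satisfies it. By Lemma~\ref{lm:sound}, $E$ is a model of every open bisimulation whose clauses all have width less than $m$. On an input with $x\trans1x$, we have $\op p(x)\trans1\op h(x)$. The profile of $\op h(x)$ is not constant, while that of each $\op c_i$ is. So $b_\subs(E)$ does not relate $\op p(x)$ and $\op q$.
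\end{proof}

One might hope to handle the remaining functors with a different machine. We show that this is impossible. A stream $\beta=\subs_0\subs_1\dots$ of inputs defines the coalgebra
\[
(n,x)\mapsto F\bigl(y\mapsto(n+1,y)\bigr)(\subs_n(x))
\]
on $\mathbb N\times\Var$. Let $\psi_\beta(x)$ be the behaviour of $(0,x)$. By finality, $\psi_{w\beta}=w\cdot\psi_\beta$. By finality and repeated use of Lemma~\ref{lm:step}, every valuation has the form $\psi_\beta$.

Consider any Mealy machine with input set $(F\Var)^\Var$, arbitrary states and outputs, and a chosen state for each open term. Call it \emph{exact} if, for all $t$, $s$ and $\beta$, the states of $t$ and $s$ produce the same output stream on $\beta$ iff $\sem t_{\psi_\beta}=\sem s_{\psi_\beta}$. For streams, this is the property from which the main theorem of~\cite{BBLR19} is derived; see its Proposition~5.5.

\begin{theorem}\label{th:nomachine}
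For any monadic specification over $F$, an exact Mealy machine exists iff $F$ is $\omega$-separated.
\end{theorem}
\begin{proof}
Suppose $F$ is $\omega$-separated. Take as states the pairs $(t,w)$ of a term and a word, with $(t,\varepsilon)$ the state of $t$. On input $\subs$, the state $(t,w)$ moves to $(t,w\subs)$ and outputs the class of $t$ modulo $b_{w\subs}(\top)$. By~\eqref{eq:word}, $t$ and $s$ produce the same outputs on $\beta$ iff $(t,s)\in E^\omega_{\psi_\beta}=E_{\psi_\beta}$.

Conversely, let $z\ne z'$ with $z\equiv_\omega z'$, and suppose an exact machine exists. Choose variables $x,y$ and a stream $\beta$ with $\psi_\beta(x)=z$ and $\psi_\beta(y)=z'$. The outputs of $x$ and $y$ differ on some finite prefix $w$ of $\beta$. Let $\beta'$ repeat a single constant map $\Var\to F\Var$. Then $\chi=\psi_{\beta'}$ is a constant valuation.

For every word $w'$ of length $n$ and every valuation $\psi$, we have
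\[
(w'\cdot\psi)^*({\equiv_n})\subseteq\ker(w'\cdot\chi).
\]
For $n=0$ this holds because $\chi$ is constant. By~\eqref{eq:lift}, prefixing an input $\subs$ to $w'$ applies the monotone map $\subs^*\bar F$ to both sides, which gives the inductive step.

Now $\psi_\beta$ has the form $w\cdot\psi$, and $z\equiv_{|w|}z'$. So $x$ and $y$ have the same value under $w\cdot\chi=\psi_{w\beta'}$. By exactness, their outputs agree on $w\beta'$, and hence on $w$. This is a contradiction.
\end{proof}

\section{Conclusions, Related and Future work}

We have extended the characterisation of equivalence of open terms from stream GSOS to abstract GSOS, and identified the functors for which each of three forms of the characterisation holds. Non-determinism and probability are no obstacle to completeness once bisimulations may contain finite disjunctions. For transition systems with infinite branching the finite technique remains sound, but it is incomplete in general, and Theorem~\ref{th:nomachine} rules out an exact machine.

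The closest work is~\cite{BBLR19}. The machine of open terms, the use of prefix operators, and the treatment of up-to substitutions all generalise constructions of that paper. For polynomial functors, Pous and Rot~\cite{PR19} describe the companion through causal operations and reduce GSOS-definable operations to plain distributive laws. The polynomial case of Theorem~\ref{th:main}(1) is close to their results, whose hypotheses, as they show, fail for the finite powerset functor. Open bisimulations of width one are closely related to the equations \emph{preserved} by a distributive law in the sense of Bonsangue et al.~\cite{BHKR15}. That finitary functors are $\omega$-separated is due to Worrell~\cite{Worrell05}.

For transition systems, formal hypothesis~\cite{deSimone85}, hypothesis preserving~\cite{Rensink00} and rule-matching~\cite{ACI10} bisimulations are relations, or families of relations, on open terms. Completeness results for restricted classes of specifications appear in~\cite{ACI10}, and robustness under extensions is studied in~\cite{MMR10}. Case analysis on variables is familiar from symbolic bisimulation~\cite{HL95}, and sequents with several conclusions are used for modal properties of open GSOS terms by Simpson~\cite{Simpson04}. Postponing a choice by keeping all candidates is the idea of the subset construction. Our contribution is to use it as the coinductive invariant for equations, and to determine exactly when this is complete.

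Some questions remain. Completeness does not provide an open bisimulation that is finite up to substitutions, and we make no claim about decidability. Proposition~\ref{prop:width} uses a growing set of actions, and we do not know for which functors a fixed finite width greater than one suffices. We also do not know whether the necessity statements in Theorem~\ref{th:main} hold for every functor when only ordinary finite signatures are allowed.

\appendix

\section{Proof of Theorem~\ref{th:monadic}}\label{app:monadic}

Let $e\colon\tilde TZ\to Z$ be evaluation in the algebra $[\sigma,\zeta^{-1}]$. Then
\[
e\circ\eta_Z=\id,\qquad e\circ\op{pre}_Z=\zeta^{-1},\qquad e\circ\op{flat}_Z=\sigma^\sharp\circ Te .
\]
By uniqueness in~\eqref{eq:induced}, it suffices to show that
\[
Fe\circ\tilde\lambda_Z\circ\tilde\Sigma\zeta=\zeta\circ[\sigma,\zeta^{-1}].
\]
On the summand $FZ$, the left-hand side is $F(e\circ\op{pre}_Z\circ\zeta)=\id=\zeta\circ\zeta^{-1}$. On the summand $\Sigma Z$, naturality of $\lambda$ gives
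\begin{align*}
&Fe\circ F\op{flat}_Z\circ\lambda_{\tilde TZ}\circ\Sigma\langle\op{pre}_Z,F\eta_Z\rangle\circ\Sigma\zeta\\
&\quad=F\sigma^\sharp\circ\lambda_Z\circ\Sigma(e\times Fe)\circ\Sigma\langle\op{pre}_Z,F\eta_Z\rangle\circ\Sigma\zeta\\
&\quad=F\sigma^\sharp\circ\lambda_Z\circ\Sigma\langle\zeta^{-1},\id\rangle\circ\Sigma\zeta\\
&\quad=F\sigma^\sharp\circ\lambda_Z\circ\Sigma\langle\id,\zeta\rangle\ =\ \zeta\circ\sigma ,
\end{align*}
where the last step is~\eqref{eq:induced} for $\lambda$. \qed

\end{document}
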